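\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\title[Local-data scattering with supercritical potentials]{Local Near-Field Data at Any Fixed Energy\\ Determine Potentials with Supercritical Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hloc}{\mathcal{H}_{\mathrm{loc}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Av}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uu}{\mathbf{u}}
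\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\br}[1]{\langle#1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{abstract}
We study point-source scattering in dimension $d\geq3$ by a real, compactly supported distribution $V$. We assume only that the quadratic form of $-\Delta+V$ is bounded below, is closable, and satisfies a Gagliardo--Nirenberg inequality. We prove that $V$ is determined by local near-field data at any one positive energy. The class contains all nonnegative $L^1$ functions, all signed measures of Kato class, all distributions with relative form bound less than one, and the critical Hardy singularity. This improves a theorem of Ca\~nizares, which concerns a subclass of $W^{-1,d}$ at high, non-exceptional energies. The proof extends the averaged trace norm method of Chen, Jiang, Liu and Tao to potentials that need not act boundedly on $H^1$, nor belong to $H^{-1}$. It uses no unique continuation property of $-\Delta+V$.
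\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq3$ and let $V$ be a real distribution with compact support in $\Rd$. Our hypotheses on $V$ concern only the energy
\[ \E(u,v)=\int\nabla u\cdot\nabla v\dd x+\br{V,uv},\qquad u,v\in\Cc(\Rd). \]
Both $\E$ and the bracket are bilinear. We call $V$ \emph{admissible} if, for some $m\geq1$, the quantity
\[ \norm{u}_\HH^2=\E(u,\bar u)+m\norm{u}_{L^2}^2 \]
has the following two properties on $\Cc(\Rd)$.
\begin{itemize}
\item[(A1)] We have $\norm{u}^2_\HH\geq\norm{u}^2_{L^2}$, and the form is closable: if $(u_n)$ is Cauchy for $\norm{\cdot}_\HH$ and tends to zero in $L^2$, then $\norm{u_n}_\HH\to0$.
\item[(A2)] There are $2<q\leq 2d/(d-2)$ and $C_*>0$ such that
\[ \norm{u}_{L^q}\leq C_*\norm{u}_\HH^{\vartheta}\norm{u}_{L^2}^{1-\vartheta},\qquad \vartheta=d\Big(\frac12-\frac1q\Big). \]
\end{itemize}
Condition (A1) is the usual requirement for defining $-\Delta+V$ as a self-adjoint operator through its form. It says that the completion $\HH$ of $\Cc(\Rd)$ is a subspace of $L^2$. Condition (A2) is the Gagliardo--Nirenberg inequality with $\HH$ in place of $H^1$. It holds for large $m$ as soon as $-\Delta+(1+\eps)V$ is bounded below for some $\eps>0$. The following examples are checked in appendix \ref{ap:examples}.

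\begin{prop}\label{prop:examples}
The following potentials are admissible. All functions, measures and distributions in the list are real and compactly supported.
\begin{itemize}
\item[(i)] $V=W+\mu$, where $\mu\geq0$ is a finite measure that vanishes on sets of zero $H^1$-capacity, and $W$ is a distribution such that, for some $a<1$ and $C>0$,
\begin{equation}\label{eq:klmn}
-a\norm{\nabla u}_{L^2}^2-C\norm{u}_{L^2}^2\leq\br{W,|u|^2}\leq C\norm{u}_{H^1}^2,\qquad u\in\Cc(\Rd).
\end{equation}
In particular, $\mu$ may be any nonnegative $L^1$ function, and $W$ may be the sum of any element of $W^{-1,d}(\Rd)$ and any signed measure of Kato class.
\item[(ii)] $V=c|x|^{-2}\one_{\{|x|<1\}}$ with $c\geq-(d-2)^2/4$.
\item[(iii)] $V=\Delta h+|\nabla h|^2$ with $h\in H^1\cap L^\infty$.
\end{itemize}
\end{prop}

Fix an energy $\lambda>0$. A distribution is \emph{outgoing} if, outside some ball, it solves $(\Delta+\lambda)u=0$ and satisfies the Sommerfeld condition $(\partial_r-i\lambda^{1/2})u=o(r^{-(d-1)/2})$ uniformly as $r=|x|\to\infty$. Let $\Phi_\lambda$ be the outgoing fundamental solution of $\Delta+\lambda$. A source at $y$ emits the wave $u_{in}(x,y)=\Phi_\lambda(x-y)$, and the scattered wave is a solution of
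\begin{equation}\label{eq:S}\tag{S}
\begin{cases}
(\Delta+\lambda-V)\,u_{sc}(\cdot,y)=Vu_{in}(\cdot,y)&\text{in }\Rd,\\
u_{sc}(\cdot,y)\in\Hloc\text{ outgoing}.
\end{cases}
\end{equation}
Here $u\in\Hloc$ means that $\phi u\in\HH$ for all $\phi\in\Cc(\Rd)$. The product $Vu$ is defined in section \ref{sect:energy}. Throughout the paper, $K$ is a compact set whose complement $\OO=\Rd\setminus K$ is connected. In section \ref{sect:direct} we solve the direct problem at every energy.

\begin{introthm}\label{thm:direct}
Let $V$ be admissible and supported in $K$, and let $\lambda>0$. Then \eqref{eq:S} has a solution for every $y\in\OO$. Two solutions differ by an element of a finite-dimensional space of eigenfunctions, all of which vanish in $\OO$. In particular, $u_{sc}$ is uniquely defined on $\OO\times\OO$.
\end{introthm}

For the inverse problem we place detectors on a set $\Sigma_1$ and sources on a set $\Sigma_2$. We say that $\Sigma\subset\OO$ is \emph{determining} if zero is the only outgoing solution of $(\Delta+\lambda)u=0$ in $\OO$ that vanishes on $\Sigma$. An arbitrarily small cap of a sphere enclosing $K$ is determining at every energy. So is any open piece of a hyperplane that leaves $K$ strictly on one side, and any piece of a $C^1$ hypersurface that is nowhere analytic (lemma \ref{lem:sets}). Our main result is proved in sections \ref{sect:ortho} and \ref{sect:cgo}.

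\begin{introthm}\label{thm:inverse}
Let $d\geq3$ and let $\lambda>0$ be arbitrary. Let $V_1$ and $V_2$ be admissible potentials supported in $K$, and let $\Sigma_1,\Sigma_2\subset\OO$ be determining. Then
\[ u_{sc,1}|_{\Sigma_1\times\Sigma_2}=u_{sc,2}|_{\Sigma_1\times\Sigma_2}\implies V_1=V_2. \]
\end{introthm}

The proof also shows that an admissible potential is determined by the Cauchy data of solutions on a surrounding boundary, at any real energy (corollary \ref{cor:cauchy}).

Our starting point is the work of Ca\~nizares \cite{Can}, who localized the full-data theorem of Caro and Garcia \cite{CG}. He considers
\begin{equation}\label{eq:old}
V=V^0+\chi^2D^sg+\alpha\dd\sigma,
\end{equation}
with $V^0\in L^{d/2}$, $\chi$ a cut-off, $D^s=(-\Delta)^{s/2}$, $s<1$, $g\in L^\infty$, and $\alpha\in L^\infty(\Gamma)$ on a compact Lipschitz hypersurface $\Gamma$. The energy has to exceed a threshold that depends on the unknown potentials, and to avoid a countable set. Theorem \ref{thm:inverse} removes both restrictions on the energy. Within the family \eqref{eq:old} it allows $s=1$, and any $\alpha\in L^1(\Gamma)$ whose negative part lies in $L^{d-1}(\Gamma)$. The case $\alpha\in L^r(\Gamma)$, $d-1<r<\infty$, was left open in \cite{Can}.

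The potentials \eqref{eq:old} belong to the scale-critical space $W^{-1,d}$, and the literature on general potentials in $d\geq3$ is largely confined to critical or subcritical classes. After the work of Sylvester and Uhlmann \cite{SU} and Novikov \cite{Nov}, uniqueness at fixed energy was obtained in $L^{d/2}$ by Lavine and Nachman (see \cite{Nac}), for small Fefferman--Phong potentials by Chanillo \cite{Cha}, for certain conormal potentials by Greenleaf, Lassas and Uhlmann \cite{GLU}, and in $W^{-1,3}(\R^3)$ by Haberman \cite{Hab2}.

The strongest related results are due to Chen, Jiang, Liu and Tao. They solved the Calder\'on problem for uniformly elliptic $W^{1,d}$ conductivities in \cite{CJLT1}. In \cite{CJLT2} they treated conductivities $e^{2h}$ with $h\in W^{1,d}$ or $h\in H^1\cap L^\infty$. The associated potentials $\Delta h+|\nabla h|^2$ fall under (i) and (iii) of proposition \ref{prop:examples}, respectively. Their argument handles potentials $\dv F+V^0$ with $F\in L^d$ and $V^0\in L^{d/2}$, so we regard uniqueness from full boundary data in $W^{-1,d}$, and in the class (iii), as theirs. The results of \cite{CJLT2} and of M.~Liu \cite{Liu} on conductivities with less than one derivative are of a different kind, and are not contained in ours.

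Theorem \ref{thm:inverse} goes well beyond these classes of potentials. It applies, for example, to the restriction to a ball of
\[ \sum_k c_k|x-x_k|^{-\beta},\qquad 2<\beta<d, \]
where the $c_k>0$ are summable and the $x_k$ are dense in the ball. This potential does not map $H^1$ to $H^{-1}$, and for $\beta\geq1+d/2$ it is not even an element of $H^{-1}$. To our knowledge, uniqueness in $d\geq3$ was not known, even with full data, for nonnegative $L^p$ potentials with any $p<d/2$, for the Kato class, or under the condition \eqref{eq:klmn}. In the plane, C\^arstea and Wang \cite{CW} recently reached $L^p$ with $p>1$. In the opposite direction, sufficiently strong non-integrable singularities destroy uniqueness \cite[Section 4]{GLU}.

\begin{remark}
Theorem 2 of \cite{Can} is stated for arbitrary pieces of $C^2$ graphs away from the potentials. Some further condition on the measuring sets is needed, however. Let $R$ be the reflection in $\{x_d=0\}$, let $V_1\neq0$ be smooth and compactly supported in $\{x_d>0\}$, and put $V_2=V_1\circ R$. Then $u_{sc,2}(x,y)=u_{sc,1}(Rx,Ry)$. Hence the data agree at all energies when $\Sigma_1$ and $\Sigma_2$ are discs in $\{x_d=0\}$. (In the proof of \cite[Lemma 3.2]{Can} an integral over a half-sphere of radius $\eps$ is discarded, although $\partial_\nu u_{in}$ has size $\eps^{1-d}$ there.) This is why we work with determining sets. We use no result of \cite{Can}.
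\end{remark}

We now describe the proof. In section \ref{sect:ortho} we derive an identity of Alessandrini's type \cite{Ale}. The two potentials may have different energy spaces, so the customary expression $\br{V_1-V_2,u_1u_2}$ need not make sense. We use instead a Wronskian computed away from the potentials.

In section \ref{sect:cgo} we test this identity with complex geometric optics (CGO) solutions. The scheme is that of \cite{CJLT1}. One superposes about $t^{d-2}$ free exponential solutions of frequency $t$, and corrects them to exact solutions after imposing $o(t^{d-2})$ linear conditions. The Fourier transform of $V_1-V_2$ is then read off from a trace. As in \cite{CJLT2,Liu}, we average over both directions and radii. Such averages, and the weighted space that we use at low frequencies, go back to Haberman and Tataru \cite{HT,Hab1}.

In \cite{CJLT1} the potential is a small perturbation at high frequencies and a Hilbert--Schmidt perturbation at low ones. The required bounds can both fail for admissible potentials, and our contribution is to replace them. First, closability alone shows that $V$ is in $\dot H^{-1}$ up to a measure of arbitrarily small mass, and that it couples low and high frequencies weakly when the latter are measured in $\HH$ (lemmas \ref{lem:split} and \ref{lem:coupling}). Second, a truncation argument shows that there are only $o(t^{d-2})$ independent states with energy $O(t^2)$ and frequency much larger than $t$ (lemma \ref{lem:count}). This second step relies on an eigenvalue bound of Li and Yau \cite{LY}, which we prove in the form we need in appendix \ref{ap:clr}.

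\section{Direct scattering}\label{sect:direct}

In this section $V$ is a fixed admissible potential, and we write $L=\Delta+\lambda-V$. Constants may depend on $d$, $V$ and $\lambda$. The Fourier transform is $\hat f(\xi)=\br{f,e^{-ix\cdot\xi}}$. A \emph{cut-off} for a compact set is a function in $\Cc(\Rd;[0,1])$ that equals one near that set. We fix a standard mollifier $\Psi_\eps\geq0$ supported in $\{|x|\leq\eps\}$.

\subsection{The energy space}\label{sect:energy}

The Hilbert space $\HH$ is invariant under complex conjugation, and $\E$ extends continuously to it. Since $V$ has finite order, $H^k(\Rd)$ embeds continuously and densely in $\HH$ for large $k$. For $t\geq1$ we use the equivalent norm
\[ \norm{u}_{\HH_t}^2=\norm{u}_\HH^2+t^2\norm{u}_{L^2}^2. \]

\begin{lemma}\label{lem:mult}
{\rm(a)} Let $\phi\in C^\infty(\Rd)$ be bounded with bounded gradient. Then $\phi\HH\subset\HH$ and
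\[ \norm{\phi u}_\HH\leq4\big(\norm{\phi}_{L^\infty}\norm{u}_\HH+\norm{u\nabla\phi}_{L^2}\big). \]
If $\phi$ vanishes near $\supp V$, then also $\norm{\phi u}_{H^1}\leq\norm{\phi u}_\HH$.

{\rm(b)} For $\rho\in\Rd$, the Hermitian form $J_\rho(u,v)=-i\int(\rho\cdot\nabla u)\bar v\dd x$ extends continuously from $\Cc(\Rd)$ to $\HH$.
\end{lemma}

\begin{proof}
By density we may take $u\in\Cc$. Suppose that $\phi$ is real with $\norm{\phi}_{L^\infty}=1/2$, and put $\psi=(1-\phi^2)^{1/2}$, so that $|\nabla\psi|\leq|\nabla\phi|$. Expanding the gradients gives the IMS localization formula
\[ \norm{\phi u}_\HH^2+\norm{\psi u}_\HH^2=\norm{u}_\HH^2+\int(|\nabla\phi|^2+|\nabla\psi|^2)|u|^2\dd x. \]
We drop the second term on the left. The first inequality in (a) follows by homogeneity, after splitting a general $\phi$ into real and imaginary parts. The second holds because $\br{V,|\phi u|^2}=0$. For (b), note that
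\[ 0\leq\norm{e^{\pm i\rho\cdot x}u}_\HH^2=\norm{u}_\HH^2+|\rho|^2\norm{u}_{L^2}^2\pm2J_\rho(u,u), \]
and polarize.
\end{proof}

If $\chi$ is a cut-off for $\supp V$ and $u\in\Cc$, then
\[ \br{V,u}=\br{V,\chi u}=\E(\chi,u)+\int u\,\Delta\chi\dd x. \]
Thus $V$ extends to a bounded functional on $\HH$. The formula $\br{V,u}=\br{V,\chi u}$ extends it to $\Hloc$, independently of $\chi$. For $u\in\Hloc$ we define $Vu$ by $\br{Vu,\phi}=\br{V,\phi u}$. By lemma \ref{lem:mult}, this is a distribution supported in $\supp V$. All equations $Lu=f$ are understood in the sense of distributions. We have $L(\phi u)=\phi Lu+[\Delta,\phi]u$ for smooth $\phi$ and, by density,
\begin{equation}\label{eq:weak}
\E(u,\phi)-\lambda\int u\phi\dd x=-\br{Lu,\phi},\qquad u\in\HH,\ \phi\in\Cc.
\end{equation}

The next lemma turns closability into two smallness statements.

\begin{lemma}\label{lem:split}
{\rm(a)} The quantity $\beta(t)=\sup\{|\br{V,u}|:\norm{u}_{\HH_t}\leq1\}$ tends to zero as $t\to\infty$.

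{\rm(b)} For every $\eps>0$ we can write $V=V'+\nu$, where $\nu$ is a complex measure of total variation at most $\eps$, the function $\widehat{V'}$ is continuous, and
\[ \int|\widehat{V'}(k)|^2|k|^{-2}\dd k<\infty. \]
\end{lemma}

\begin{proof}
Suppose that $t_n\to\infty$ and $\norm{u_n}_{\HH_{t_n}}\leq1$. Then $(u_n)$ is bounded in $\HH$ and tends to zero in $L^2$. By (A1) the map $\HH\to L^2$ is injective, so $u_n\to0$ weakly in $\HH$. Hence $\br{V,u_n}\to0$, which proves (a).

Let $\chi$ be a cut-off for $\supp V$ and let $\phi\in\Cc$. Lemma \ref{lem:mult}(a), with $u=\chi$, gives
\[ |\br{V,\phi}|\leq\beta(t)\norm{\phi\chi}_{\HH_t}\leq\beta(t)\big(4\norm{\chi}_\HH\norm{\phi}_{L^\infty}+4\norm{\nabla\phi}_{L^2}+t\norm{\chi\phi}_{L^2}\big). \]
Sobolev's inequality gives $\norm{\chi\phi}_{L^2}\lesssim\norm{\nabla\phi}_{L^2}$. Fixing $t$ large, we obtain
\[ |\br{V,\phi}|\leq\eps\norm{\phi}_{L^\infty}+C_\eps\norm{\nabla\phi}_{L^2}. \]
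Apply the Hahn--Banach theorem to the subspace $\{(\phi,\nabla\phi)\}$ of $C_0(\Rd)\times L^2(\Rd;\mathbb C^d)$. It yields $V=\nu+\dv G$ with $|\nu|(\Rd)\leq\eps$ and $G\in L^2$. Put $V'=\dv G$. Then $\widehat{V'}=\hat V-\hat\nu$ is continuous, and $|\widehat{V'}(k)|\leq|k||\hat G(k)|$ almost everywhere.
\end{proof}

Elements of $\HH$ need not have square integrable gradients. A substitute comes from the classical ground state representation; see \cite{JMV} for its use with distributional potentials. Put $V_\eps=V*\Psi_\eps$. For $u\in\Cc$ we have
\begin{equation}\label{eq:moll}
\int\big(|\nabla u|^2+(V_\eps+m)|u|^2\big)\dd x=\int\Psi_\eps(y)\norm{u(\cdot+y)}_\HH^2\dd y,
\end{equation}
and this tends to $\norm{u}_\HH^2$ as $\eps\to0$.

\begin{lemma}\label{lem:riccati}
There is $F\in L^2(\Rd;\Rd)$ such that every $u\in\HH$ belongs to $W^{1,1}_{\rm loc}$ and satisfies $\norm{\nabla u-Fu}_{L^2}\lesssim\norm{u}_\HH$.
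\end{lemma}

\begin{proof}
Let $\chi$ be a cut-off for $\supp V$, and let $B$ be an open ball containing $\supp\chi$. Let $\varphi_\eps>0$ be the first Dirichlet eigenfunction of $-\Delta+V_\eps+m$ in $B$. Its eigenvalue $e_\eps$ is positive by \eqref{eq:moll}. Put $F_\eps=\nabla\varphi_\eps/\varphi_\eps$, so that $\dv F_\eps+|F_\eps|^2=V_\eps+m-e_\eps$ in $B$. For $u\in\Cc(B)$, the left side of \eqref{eq:moll} therefore equals
\[ \norm{\nabla u-F_\eps u}_{L^2}^2+e_\eps\norm{u}_{L^2}^2. \]
It follows that $F_\eps$ is bounded in $L^2_{\rm loc}(B)$ as $\eps\to0$. A weak limit $F_0$ along a sequence satisfies $\norm{\nabla u-F_0u}_{L^2}\leq\norm{u}_\HH$ for $u\in\Cc(B)$. Take $F=\chi F_0$. For $u\in\Cc(\Rd)$,
\[ \nabla u-Fu=\big(\nabla(\chi u)-F_0\chi u\big)+\nabla\big((1-\chi)u\big), \]
and lemma \ref{lem:mult}(a) gives the estimate. It extends to $\HH$ by density, since $u\mapsto Fu$ is continuous from $L^2$ to $L^1$.
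\end{proof}

As a consequence, bounded truncations lie in $H^1$. We need this for vector-valued functions, with constants independent of the number of components. Fix a smooth $\psi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

\begin{lemma}\label{lem:trunc}
Let $\uu=(u_1,\dots,u_n)\in\HH^n$, $M>0$ and $\uu_M=\psi(|\uu|/M)\,\uu$. Then $|\uu-\uu_M|\leq|\uu|\one_{\{|\uu|>M\}}$ and, for all $t\geq1$,
\[ \norm{\nabla\uu_M}_{L^2}\leq C_1\Big[\Big(\sum_{i=1}^n\norm{u_i}_{\HH_t}^2\Big)^{1/2}+M\norm{F\one_{\{|F|>t\}}}_{L^2}\Big], \]
where $C_1\geq1$ does not depend on $\uu$, $n$, $M$ or $t$.
\end{lemma}

\begin{proof}
The first claim is clear. The real differential of $z\mapsto\psi(|z|/M)z$ on $\mathbb C^n$ has operator norm at most $(1+2\norm{\psi'}_{L^\infty})\one_{\{|z|\leq2M\}}$. The chain rule in $W^{1,1}_{\rm loc}$ gives
\[ |\nabla\uu_M|\lesssim\Big(\sum_i|\nabla u_i-Fu_i|^2\Big)^{1/2}+|F||\uu|\one_{\{|\uu|\leq2M\}}. \]
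The last term is at most $t|\uu|+2M|F|\one_{\{|F|>t\}}$. Now use lemma \ref{lem:riccati}.
\end{proof}

\begin{cor}\label{cor:compact}
For every ball $B$, the restriction map $\HH\to L^2(B)$ is compact.
\end{cor}

\begin{proof}
Let $u$ range over the unit ball of $\HH$, and take $n=t=1$ above. For fixed $M$ the functions $u_M$ are bounded in $H^1$, hence precompact in $L^2(B)$. By (A2), $\norm{u-u_M}_{L^2}^2\leq M^{2-q}\norm{u}_{L^q}^q$ tends to zero uniformly as $M\to\infty$.
\end{proof}

\subsection{Outgoing solutions and limiting absorption}

From now on $\supp V\subset K$. We use the following classical facts about the free equation; see \cite[Chapter 9]{McL}.
\begin{itemize}
\item[(F1)] If $f$ is a compactly supported distribution, then $\Phi_\lambda*f$ is the only outgoing solution of $(\Delta+\lambda)u=f$ in $\Rd$.
\item[(F2)] An outgoing $u$ has the form $r^{-(d-1)/2}e^{i\lambda^{1/2}r}\big(u_\infty(x/r)+O(1/r)\big)$. If $u_\infty=0$, then $u$ vanishes outside a ball (Rellich's lemma).
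\item[(F3)] The tempered fundamental solution $\Phi_{\lambda+i\eps}$ of $\Delta+\lambda+i\eps$ tends to $\Phi_\lambda$ in $L^1_{\rm loc}$ as $\eps\downarrow0$.
\end{itemize}
For $\chi\in\Cc$, and for $u,v$ of class $H^1$ near $\supp\nabla\chi$, define the Wronskian
\[ \W_\chi(u,v)=\int\nabla\chi\cdot(v\nabla u-u\nabla v)\dd x. \]
By a \emph{source term} we mean a distribution $\phi_0+V\phi_1$ with $\phi_0,\phi_1\in\Cc$. Source terms are bounded functionals on $\HH$ and can be paired with elements of $\Hloc$. An example is $Vu_{in}(\cdot,y)$ with $y\in\OO$. If $Lu$ is a source term, then $u$ is smooth outside $\supp V$ by elliptic regularity.

\begin{lemma}\label{lem:green}
Let $u,v\in\Hloc$, and suppose that $f=Lu$ and $g=Lv$ are source terms. For every cut-off $\chi$ for $\supp V$,
\begin{equation}\label{eq:green}
\W_\chi(u,v)=\br{g,\chi u}-\br{f,\chi v}.
\end{equation}
This holds for any real $\lambda$. If $\lambda>0$ and $u,v$ are outgoing, then $\br{f,v}=\br{g,u}$.
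\end{lemma}

\begin{proof}
Multiply $u$ and $v$ by a cut-off for $\supp\chi$. Then $f$ and $g$ remain source terms, and neither side of \eqref{eq:green} changes. So we may assume that $u,v\in\HH$. The identity
\[ \E(u,\chi v)-\E(v,\chi u)=\W_\chi(u,v) \]
is immediate for test functions, and it extends to $\HH$ by lemma \ref{lem:mult}(a). Since $f$ and $g$ are bounded on $\HH$, we may use \eqref{eq:weak} with $\phi\in\HH$. This gives \eqref{eq:green}.

For the last claim take $\chi=\chi_R=\chi_0(|x|-R)$, where $\chi_0=1$ on $(-\infty,0]$ and $\chi_0=0$ on $[1,\infty)$. By (F2) and the Sommerfeld condition, $\W_{\chi_R}(u,v)\to0$ as $R\to\infty$.
\end{proof}

Let $H$ be the self-adjoint operator in $L^2$ associated with the closed form $\E(u,\bar v)$ on $\HH$. Let $\mathcal N$ be the space of outgoing $u\in\Hloc$ with $Lu=0$.

\begin{lemma}\label{lem:null}
Every $u\in\mathcal N$ vanishes in $\OO$ and satisfies $Hu=\lambda u$. Moreover, $\dim\mathcal N<\infty$.
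\end{lemma}

\begin{proof}
Since $V$ is real, $L\bar u=0$. By \eqref{eq:green}, (F2) and the Sommerfeld condition,
\[ 0=\lim_{R\to\infty}\W_{\chi_R}(u,\bar u)=-2i\lambda^{1/2}\norm{u_\infty}_{L^2(\mathbb S^{d-1})}^2. \]
Hence $u$ vanishes outside a ball. It is analytic in the connected set $\OO$, so it vanishes there. Thus $u\in\HH$, and $Hu=\lambda u$ by \eqref{eq:weak}. In particular $\norm{u}_\HH^2=(\lambda+m)\norm{u}_{L^2(K)}^2$ on $\mathcal N$, and corollary \ref{cor:compact} shows that the dimension is finite.
\end{proof}

We do not need to know whether $\mathcal N$ is trivial, because sources in $\OO$ are orthogonal to it. The next proof is the compactness argument of Eidus \cite{Eid}.

\begin{prop}\label{prop:exist}
For every $g\in\Cc(\OO)$ there is an outgoing $u\in\Hloc$ with $Lu=g$.
\end{prop}

\begin{proof}
For $0<\eps\leq1$ let $u_\eps=(\lambda+i\eps-H)^{-1}g\in\HH$, so that $(L+i\eps)u_\eps=g$. By lemma \ref{lem:null}, $g$ is orthogonal to $\mathcal N$ in $L^2$, and hence so is $u_\eps$. For real $\phi\in\Cc$ and $u\in\HH$ we have, by density,
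\[ \E(\phi u,\phi\bar u)=\re\E(u,\phi^2\bar u)+\norm{u\nabla\phi}_{L^2}^2. \]
Together with the equation, this gives
\begin{equation}\label{eq:cacc}
\norm{\phi u_\eps}_\HH\leq C_\phi\big(\norm{u_\eps}_{L^2(\supp\phi)}+\norm{g}_{L^2}\big).
\end{equation}
Let $\chi$ be a cut-off for $K\cup\supp g$, and let $B$ be an open ball containing $\supp\chi$. As $(1-\chi)u_\eps\in L^2$, the equation implies
\begin{equation}\label{eq:outside}
(1-\chi)u_\eps=-\Phi_{\lambda+i\eps}*[\Delta,\chi]u_\eps.
\end{equation}
By \eqref{eq:cacc} and lemma \ref{lem:mult}(a), $\norm{[\Delta,\chi]u_\eps}_{L^2}\lesssim\norm{u_\eps}_{L^2(B)}+\norm{g}_{L^2}$.

Put $c_\eps=(1+\norm{u_\eps}_{L^2(B)})^{-1}$ and $v_\eps=c_\eps u_\eps$. By \eqref{eq:outside} and (F3), $v_\eps$ is bounded in $L^2_{\rm loc}$ as $\eps\to0$. By \eqref{eq:cacc}, each $\phi v_\eps$ is bounded in $\HH$. Corollary \ref{cor:compact} provides a sequence $\eps\to0$ along which $c_\eps\to c$, $v_\eps\to v$ in $L^2_{\rm loc}$, and $\phi v_\eps\to\phi v$ weakly in $\HH$ for all $\phi\in\Cc$. Then $Lv=cg$. Passing to the limit in \eqref{eq:outside} gives $(1-\chi)v=-\Phi_\lambda*[\Delta,\chi]v$, so $v$ is outgoing.

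If $c=0$, then $v$ belongs to $\mathcal N$, is orthogonal to $\mathcal N$, and has $\norm{v}_{L^2(B)}=1$. This is impossible. Hence $c>0$, and we take $u=v/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:direct}]
Let $\chi$ be a cut-off for $K$ that vanishes near $y$, and let $\phi=\chi u_{in}(\cdot,y)\in\Cc$. Then $L\phi=g-Vu_{in}(\cdot,y)$, where $g=[\Delta,\chi]u_{in}(\cdot,y)\in\Cc(\OO)$. If $u$ is given by proposition \ref{prop:exist}, then $u-\phi$ solves \eqref{eq:S}. The remaining claims follow from lemma \ref{lem:null}.
\end{proof}

\section{Determining sets and Alessandrini identity}\label{sect:ortho}

We write $L_j$ and $\HH^j$ for the operator and the energy space of $V_j$. The goal of this section is the following orthogonality relation.

\begin{prop}\label{prop:ortho}
In the setting of Theorem \ref{thm:inverse}, suppose that $u_{sc,1}=u_{sc,2}$ on $\Sigma_1\times\Sigma_2$. Let $\chi$ be a cut-off for $K$. Then
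\begin{equation}\label{eq:ortho}
\W_\chi(u_1,u_2)=0\quad\text{for all }u_j\in\Hloc^j\text{ such that }L_ju_j=0\text{ in }\Rd.
\end{equation}
\end{prop}

\subsection{Determining sets and reciprocity}

We first verify the examples of measuring sets given in the introduction.

\begin{lemma}\label{lem:sets}
The following subsets of $\OO$ are determining for every $\lambda>0$:
\begin{itemize}
\item[(a)] a nonempty open set, or a nonempty $C^1$ hypersurface no open piece of which is real-analytic;
\item[(b)] the boundary of a bounded $C^2$ domain $\Omega\supset K$ and, if $\partial\Omega$ is connected and real-analytic, any nonempty relatively open subset of it;
\item[(c)] a nonempty relatively open subset of a hyperplane, if $K$ lies in one of the two open half-spaces that it bounds.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be an outgoing solution in $\OO$ that vanishes on the set $\Sigma$ in question. Since $u$ is analytic, it is zero as soon as it vanishes on an open set. This settles the first case of (a).

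In the second case, suppose that the real or the imaginary part of $u$ is a nonzero function $f$. Some derivative of $f$ does not vanish identically on $\Sigma$. Considering one of least order, we find a derivative $f_1$ of $f$, possibly $f$ itself, with $f_1|_\Sigma=0$ and $\nabla f_1(x_0)\neq0$ at some $x_0\in\Sigma$. Near $x_0$, the set $\Sigma$ is then an open piece of the analytic hypersurface $\{f_1=0\}$, a contradiction.

In (b), $u$ vanishes on all of $\partial\Omega$, by analytic continuation along $\partial\Omega$ in the second case. Uniqueness for the exterior Dirichlet problem \cite[Chapter 9]{McL} shows that $u=0$ outside a ball. In (c), $u$ vanishes on the whole hyperplane. Its restriction to the half-space not containing $K$ extends by odd reflection to an outgoing solution in $\Rd$, which is zero by (F1).
\end{proof}

Let $u_{to}=u_{in}+u_{sc}$ denote the total wave.

\begin{lemma}\label{lem:recip}
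Let $V$ be admissible and supported in $K$. Then $u_{sc}(x,y)=u_{sc}(y,x)$ for $x,y\in\OO$. If $v\in\Hloc$ is outgoing and $Lv=g\in\Cc(\OO)$, then
\begin{equation}\label{eq:repr}
v(y)=\int u_{to}(x,y)g(x)\dd x,\qquad y\in\OO.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be outgoing and let $g=Lv$ be any source term. By (F1), $v=\Phi_\lambda*(g+Vv)$. For $y\in\OO$, lemma \ref{lem:green} applied to $u_{sc}(\cdot,y)$ and $v$ gives
\[ \big(\Phi_\lambda*(Vv)\big)(y)=\br{Vu_{in}(\cdot,y),v}=\br{g,u_{sc}(\cdot,y)}. \]
Hence $v(y)=\br{g,u_{to}(\cdot,y)}$, which contains \eqref{eq:repr}. Taking $v=u_{sc}(\cdot,x)$ and using (F1) once more, we get
\[ u_{sc}(y,x)=\br{V,u_{in}(\cdot,x)u_{to}(\cdot,y)}=\big(\Phi_\lambda*(Vu_{to}(\cdot,y))\big)(x)=u_{sc}(x,y).\qedhere \]
\end{proof}

\subsection{Proof of proposition \ref{prop:ortho}}

Put $w=u_{sc,1}-u_{sc,2}$. For every $y\in\OO$, the function $w(\cdot,y)$ is an outgoing solution of the free equation in $\OO$. Since $\Sigma_1$ is determining, $w=0$ on $\OO\times\Sigma_2$. By reciprocity, $w=0$ on $\Sigma_2\times\OO$. Since $\Sigma_2$ is determining, $w=0$ on $\OO\times\OO$.

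Let $u_1,u_2$ be as in \eqref{eq:ortho}. The function $\chi u_1$ is outgoing, because it has compact support, and
\[ g=L_1(\chi u_1)=[\Delta,\chi]u_1\in\Cc(\OO). \]
Proposition \ref{prop:exist} gives an outgoing $v\in\Hloc^2$ with $L_2v=g$. By \eqref{eq:repr} for the two potentials, $v=\chi u_1$ in $\OO$. The function $(1-\chi)u_1$ is smooth and vanishes near $K$. Therefore $\tilde u=v+(1-\chi)u_1$ belongs to $\Hloc^2$, satisfies $L_2\tilde u=0$, and equals $u_1$ in $\OO$. By \eqref{eq:green} for $V_2$,
\[ \W_\chi(u_1,u_2)=\W_\chi(\tilde u,u_2)=0. \]
This proves the proposition.\qed

\section{CGO solutions and proof of Theorem \ref{thm:inverse}}\label{sect:cgo}

In view of proposition \ref{prop:ortho}, Theorem \ref{thm:inverse} is a consequence of the following statement, in which the sign of the energy plays no role.

\begin{theorem}\label{thm:core}
Let $\lambda\in\R$, let $V_1,V_2$ be admissible, and let $\chi$ be a cut-off for $\supp V_1\cup\supp V_2$. If \eqref{eq:ortho} holds, then $V_1=V_2$.
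\end{theorem}

The solutions will depend on a large number $t$, with $t^2\geq m+2|\lambda|$, and on a parameter
\[ \omega=(s,Q)\in\Theta=[1,2]\times SO(d). \]
We give $\Theta$ the product of Lebesgue measure and normalized Haar measure, and we write $\omega\xi=sQ\xi$. Set $\rho=(s^2t^2-\lambda)^{1/2}Qe_d$. The conjugated operator and its symbol are
\begin{gather*}
P_\rho=e^{-\rho\cdot x}(-\Delta-\lambda)e^{\rho\cdot x}=-\Delta-2\rho\cdot\nabla-s^2t^2,\\
p_\rho(\xi)=|\xi|^2-s^2t^2-2i\rho\cdot\xi.
\end{gather*}
Note that $p_{-\rho}=\overline{p_\rho}$, and that $p_\rho(\omega\xi)=s^2(|\xi|^2-t^2)-2is|\rho|\xi_d$. Thus $p_{\pm\rho}(\omega\xi)$ vanishes exactly on the $(d-2)$-sphere
\[ Z_t=\{\xi\in\Rd:|\xi|=t,\ \xi_d=0\}. \]
Since $2|\rho|\geq t$ and $\dist(\xi,Z_t)\leq\big||\xi|-t\big|+2|\xi_d|$, we have
\begin{equation}\label{eq:symbol}
t\dist(\xi,Z_t)\leq3|p_\rho(\omega\xi)|.
\end{equation}
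Implicit constants in this section do not depend on $t$ or $\omega$.

\subsection{Negligible families of operators}

For a nonnegative function on $\Theta$, let $\Av$ denote its upper integral, that is, the infimum of the integrals of its measurable majorants. It is monotone and subadditive, so no measurability has to be checked. Polar coordinates give, for Borel $G\geq0$ and $z\neq0$,
\[ \Av\,G(\omega z)\lesssim\int_{|z|\leq|k|\leq2|z|}G(k)|k|^{-d}\dd k. \]
Hence, if $\pi$ is a finite positive measure on $\Rd$ with $\pi(\{0\})=0$,
\begin{equation}\label{eq:average}
\Av\int G(\omega z)\dd\pi(z)\lesssim\int G(k)\,\pi\big(\{|z|\leq|k|\}\big)\,|k|^{-d}\dd k.
\end{equation}

We identify bounded sesquilinear forms on Hilbert spaces with the operators that represent them. We write $\mathfrak S_1$ and $\mathfrak S_2$ for the trace class and the Hilbert--Schmidt class. For a bounded operator $T$ and $\delta>0$, put
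\[ \rk_\delta T=\min\{\rank R:\norm{T-R}\leq\delta\}. \]
For compact $T$ this is the number of singular values larger than $\delta$, so
\begin{equation}\label{eq:cheb}
\rk_\delta T\leq\min\big\{\delta^{-1}\norm{T}_{\mathfrak S_1},\ \delta^{-2}\norm{T}_{\mathfrak S_2}^2\big\}.
\end{equation}
The definition gives $\rk_\delta T^*=\rk_\delta T$. It also shows that both $\rk_{\delta_1+\delta_2}(T_1+T_2)$ and $\rk_{\delta_1\delta_2}(T_1T_2)$ are at most $\rk_{\delta_1}T_1+\rk_{\delta_2}T_2$.

Consider a family of bounded operators $T=T_{t,\omega}$, between Hilbert spaces that may depend on $t$ and $\omega$. We call it \emph{negligible} if
\[ \Av\rk_\delta T=o(t^{d-2})\quad\text{as }t\to\infty,\quad\text{for every }\delta>0. \]
By the rules above, adjoints, sums and products of negligible families are negligible. So is the product, in either order, of a negligible family and a uniformly bounded one. A negligible family need not be uniformly bounded.

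\subsection{Existence of CGO solutions}

Fix an admissible $V$. Put $\Lambda=16C_1$, with $C_1$ as in lemma \ref{lem:trunc}. We treat the frequencies below and above $\Lambda t$ differently.

Let $Y^\flat$ be the Hilbert space of tempered distributions $u$ such that $\hat u$ is a function supported in $\{|\xi|\leq\Lambda t\}$ and
\[ \norm{u}_{Y^\flat}^2=(2\pi)^{-d}\int|p_\rho||\hat u|^2\dd\xi<\infty. \]
By \eqref{eq:symbol}, $1/p_\rho$ is locally integrable. Hence finiteness of the norm implies $\hat u\in L^1$, and $u$ is smooth. Let
\[ Y^\sharp=\{u\in\HH:\hat u=0\text{ a.e. in }\{|\xi|\leq\Lambda t\}\}, \]
with the norm of $\HH_t$. We work in the orthogonal sum $Y=Y^\flat\oplus Y^\sharp$, whose elements we regard as functions $u=u^\flat+u^\sharp\in\Hloc$. This space is the same for $\rho$ and $-\rho$. It contains $\Cc$, because both frequency pieces of a test function lie in every $H^k$.

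When $V=0$, every normalized element of $Y^\sharp$ has energy at least $\Lambda^2t^2$. For general $V$ there may be elements of much lower energy, but we can count them.

\begin{lemma}\label{lem:count}
Let $X$ be a subspace of $Y^\sharp$ on which $\norm{u}_{\HH_t}\leq4t\norm{u}_{L^2}$. Then
\[ \dim X\lesssim t^{d-2}\int_{\{|F|>t\}}|F|^2\dd x=o(t^{d-2}). \]
\end{lemma}

\begin{proof}
We may assume that $n=\dim X$ is finite. Let $\uu=(u_1,\dots,u_n)$ be an $L^2$-orthonormal basis of $X$. With $C_0$ as in lemma \ref{lem:clr}, put $M^2=8C_0t^d$ and $E=\{|\uu|>M\}$. Then $|E|\leq n/M^2$.

The set $E$ does not depend on the choice of basis, so we may assume that the basis diagonalizes the form $\int_Eu\bar v\dd x$. The eigenvalues lie in $[0,1]$. Every nonzero $u$ in the span of the eigenvectors with eigenvalue above $1/8$ satisfies
\[ \norm{u}_{\HH_t}^2\leq16t^2\norm{u}_{L^2}^2<128\,t^2\int_E|u|^2\dd x. \]
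By lemma \ref{lem:clr}, there are at most $C_0t^d|E|\leq n/8$ such eigenvalues. Therefore
\[ \norm{\uu-\uu_M}_{L^2}^2\leq\int_E|\uu|^2\dd x\leq\frac n8+\frac n8=\frac n4. \]
Project $\uu=(\uu-\uu_M)+\uu_M$ onto the frequencies $|\xi|>\Lambda t$. This leaves $\uu$ unchanged, so Plancherel's theorem and lemma \ref{lem:trunc} give
\[ \sqrt n\leq\frac{\sqrt n}2+\frac{\norm{\nabla\uu_M}_{L^2}}{\Lambda t}\leq\frac{\sqrt n}2+\frac{\sqrt n}4+\frac M{16t}\norm{F\one_{\{|F|>t\}}}_{L^2}. \]
This is the stated bound. The integral tends to zero because $F\in L^2$.
\end{proof}

Next we show that every interaction involving a low frequency is negligible. For a finite, compactly supported positive measure $a$ and $f\in L^2(a)$, write
\[ \Ext_af(x)=\int e^{ix\cdot\omega\xi}f(\xi)\dd a(\xi). \]

\begin{lemma}\label{lem:coupling}
Let $a=a_t$ be positive measures, independent of $\omega$, supported in $\{|\xi|\leq\Lambda t\}$ and of total mass $O(t^{d-2})$. Then the form
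\begin{equation}\label{eq:coupling}
(f,v)\longmapsto\br{V,(\Ext_af)\,\bar v}\quad\text{on }L^2(a)\times Y
\end{equation}
is negligible. So is the form $(u,v)\mapsto\br{V,u\bar v}$ on $Y^\flat\times Y$.
\end{lemma}

\begin{proof}
\emph{Step 1: a description of $Y^\flat$.} Consider the measure
\[ \mathrm db(\xi)=\frac{\one_{\{|\xi|\leq\Lambda t\}}}{t\dist(\xi,Z_t)}\dd\xi. \]
Let $B_r$ be any ball of radius $r$, and let $0<\delta\leq r$. The part of $Z_t$ within distance $r$ of $B_r$ can be covered by $O((r/\delta)^{d-2})$ balls of radius $\delta$. Thus the set $\{\xi\in B_r:\dist(\xi,Z_t)\leq\delta\}$ has volume $O(r^{d-2}\delta^2)$. Summing over $\delta=2^{-j}r$, $j\geq0$, and bounding the density by $1/(tr)$ on the rest of $B_r$, we obtain
\begin{equation}\label{eq:b}
b(B_r)\lesssim r^{d-1}/t,\qquad b(\Rd)\lesssim t^{d-2}.
\end{equation}
Every $u\in Y^\flat$ equals $\Ext_bf$ with $f(\xi)=(2\pi)^{-d}s^d\,t\dist(\xi,Z_t)\,\hat u(\omega\xi)$. By \eqref{eq:symbol}, the linear map $u\mapsto f$ is uniformly bounded from $Y^\flat$ to $L^2(b)$. Hence the second claim of the lemma follows from the first, with $a=b$.

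\emph{Step 2: the form \eqref{eq:coupling} for $v\in Y^\flat$.} We have
\[ \br{V,\Ext_af\,\overline{\Ext_bg}}=\iint\hat V\big(\omega(\eta-\xi)\big)f(\xi)\overline{g(\eta)}\dd a(\xi)\dd b(\eta). \]
By Step 1, it suffices to show that the operator $T_V:L^2(a)\to L^2(b)$ with this kernel is negligible. Fix $\eps>0$ and write $T_V=T_{V'}+T_\nu$ according to lemma \ref{lem:split}(b).

The operator $T_\nu$ is the integral, with respect to $\mathrm d\nu(x)$, of the rank one operators with kernels $e^{-ix\cdot\omega\eta}e^{ix\cdot\omega\xi}$. Hence
\begin{equation}\label{eq:tracenu}
\norm{T_\nu}_{\mathfrak S_1}\leq\eps\,a(\Rd)^{1/2}b(\Rd)^{1/2}\lesssim\eps t^{d-2}.
\end{equation}
To estimate $T_{V'}$, let $\pi$ be the image of $a\otimes b$ under $(\xi,\eta)\mapsto\eta-\xi$. By \eqref{eq:b},
\[ \pi(\{|z|\leq r\})\lesssim t^{d-2}r^{d-2}\min\{r/t,1\}. \]
Now \eqref{eq:average} and dominated convergence give
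\[ \Av\norm{T_{V'}}_{\mathfrak S_2}^2\lesssim t^{d-2}\int\frac{|\widehat{V'}(k)|^2}{|k|^2}\min\{|k|/t,1\}\dd k=o(t^{d-2}). \]
By \eqref{eq:cheb}, $\limsup_{t\to\infty}t^{2-d}\,\Av\rk_\delta T_V\lesssim\eps/\delta$, with a constant independent of $\eps$. As $\eps$ is arbitrary, $T_V$ is negligible.

\emph{Step 3: the form \eqref{eq:coupling} for $v\in Y^\sharp$.} Since $V\bar v$ is a compactly supported distribution,
\[ \br{V,(\Ext_af)\bar v}=\int f(\xi)\,\ell_\xi(v)\dd a(\xi),\qquad\ell_\xi(v)=\br{V,e^{ix\cdot\omega\xi}\bar v}. \]
On $\supp a$ we have $|\omega\xi|\leq2\Lambda t$. Lemma \ref{lem:mult}(a) therefore gives
\[ |\ell_\xi(v)|\leq\beta(t)\norm{e^{ix\cdot\omega\xi}\bar v}_{\HH_t}\lesssim\beta(t)\norm{v}_{\HH_t}. \]
Summing over an orthonormal basis of $Y^\sharp$, we see that the squared Hilbert--Schmidt norm of the form is $\int\norm{\ell_\xi}^2\dd a(\xi)\lesssim\beta(t)^2t^{d-2}$. This is $o(t^{d-2})$ by lemma \ref{lem:split}(a).
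\end{proof}

We can now construct the solutions. The last step of the proof is the partial inversion of \cite{CJLT1}.

\begin{prop}\label{prop:cgo}
For each large $t$, let $\xi_1,\dots,\xi_N$ be distinct points of $Z_t$, independent of $\omega$, with $N=O(t^{d-2})$. For $c\in\mathbb C^N$ put $h(c)=\sum_nc_ne^{ix\cdot\omega\xi_n}$. For either sign, there are a negligible family of linear maps $w:\mathbb C^N\to Y$ and subspaces $X\subset\mathbb C^N$ with $\Av\codim X=o(t^{d-2})$ such that
\[ u=e^{\pm\rho\cdot x}\big(h(c)+w(c)\big)\in\Hloc \]
solves $Lu=0$ in $\Rd$ for every $c\in X$.
\end{prop}

\begin{proof}
We take the plus sign; for the other one, replace $\rho$ by $-\rho$. On $\HH$ define the bounded form
\[ B^\sharp(u,v)=\E(u,\bar v)-2iJ_\rho(u,v)-s^2t^2\int u\bar v\dd x, \]
and on $Y$ define
\begin{equation}\label{eq:B}
B(u,v)=(2\pi)^{-d}\!\int p_\rho\,\widehat{u^\flat}\,\overline{\widehat{v^\flat}}\dd\xi+B^\sharp(u^\sharp,v^\sharp)+\br{V,u^\flat\bar v}+\br{V,u^\sharp\overline{v^\flat}}.
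\end{equation}
For test functions, $B^\sharp(u,v)=(2\pi)^{-d}\int p_\rho\hat u\overline{\hat v}\dd\xi+\br{V,u\bar v}$. Both sides are continuous in the norm of $\HH\times H^k$ for large $k$. Hence the identity holds for $u\in\HH$ and $v\in\bigcap_kH^k$. Applying it to the second term of \eqref{eq:B}, we find
\begin{equation}\label{eq:Bweak}
B(u,\phi)=\br{P_\rho u+Vu,\bar\phi},\qquad u\in Y,\ \phi\in\Cc.
\end{equation}

Let $\mathsf G$ be the operator on $Y^\sharp$ that represents the form $t^2\int u\bar v\dd x$. It is self-adjoint, and $0\leq\mathsf G\leq1$. Let $\Pi$ be its spectral projection for the interval $(1/16,1]$. Lemma \ref{lem:count} applies to the range of $\Pi$, so $\rank\Pi=o(t^{d-2})$. Since $J_\rho$ is Hermitian, $m+t^2+s^2t^2\leq8t^2$ and $\mathsf G\leq\Pi+1/16$, we have for $u\in Y^\sharp$
\begin{equation}\label{eq:coercive}
\re B^\sharp(u,u)\geq\norm{u}_{\HH_t}^2-8(\mathsf Gu,u)_{\HH_t}\geq\tfrac12\norm{u}_{\HH_t}^2-8(\Pi u,u)_{\HH_t}.
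\end{equation}

Let $A$ be the operator on $Y$ that represents $B$. Let $A_0$ represent the sum of the first two terms of \eqref{eq:B} and $8(\Pi u^\sharp,v^\sharp)_{\HH_t}$. Then $A_0$ is block diagonal. On $Y^\flat$ it is the unitary Fourier multiplier $p_\rho/|p_\rho|$. On $Y^\sharp$ it is invertible by \eqref{eq:coercive} and the Lax--Milgram lemma. Altogether $\norm{A_0^{-1}}\leq2$.

The difference $T=A-A_0$ is negligible. Indeed, $\Pi$ is negligible, and so is the third term of \eqref{eq:B}, by lemma \ref{lem:coupling}. As $V$ is real, the fourth term is the adjoint of a restriction of the third. Choose $R$ with $\norm{T-R}\leq1/4$ and $\rank R=\rk_{1/4}T$. Then $A_1=A-R$ is invertible by a Neumann series, and $\norm{A_1^{-1}}\leq4$.

Define $\mathcal S:\mathbb C^N\to Y$ by $(\mathcal Sc,v)_Y=\br{V,h(c)\bar v}$. It is negligible by lemma \ref{lem:coupling}, with $a=\sum_n\delta_{\xi_n}$. Put
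\[ w=-A_1^{-1}\mathcal S,\qquad X=\ker(Rw). \]
Then $w$ is negligible and $\codim X\leq\rk_{1/4}T$. For $c\in X$ we have $Aw(c)=A_1w(c)=-\mathcal Sc$. By \eqref{eq:Bweak}, this implies $(P_\rho+V)w(c)=-Vh(c)$. Since $P_\rho h(c)=0$, we get $(P_\rho+V)(h(c)+w(c))=0$, which is the equation $Lu=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inverse}}

It remains to prove Theorem \ref{thm:core}. Let $Y_j$ be the space $Y$ built from $V_j$. We begin by computing the Wronskian of two CGO solutions in such a way that each correction meets only its own potential. A similar cancellation is used in \cite[Lemma 3.2]{Liu}.

\begin{lemma}\label{lem:wronskian}
Let $h_1,h_2$ be smooth functions with $P_\rho h_1=P_{-\rho}h_2=0$, and let $w_j\in Y_j$. Suppose that $u_1=e^{\rho\cdot x}(h_1+w_1)$ and $u_2=e^{-\rho\cdot x}(h_2+w_2)$ satisfy $L_ju_j=0$ in $\Rd$. Then
\[ \W_\chi(u_1,\bar u_2)=-\br{V_1-V_2,h_1\bar h_2}+\br{V_2,h_1\bar w_2}-\br{V_1,w_1\bar h_2}. \]
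\end{lemma}

\begin{proof}
The distributions $f_j=V_j(h_j+w_j)$ are supported in $\supp V_j$, and they satisfy $P_\rho w_1=-f_1$ and $P_{-\rho}w_2=-f_2$. Let $w_j^\eps$ and $f_j^\eps$ be the convolutions with $\Psi_\eps$. Let $u_j^\eps$ be defined like $u_j$, with $w_j^\eps$ in place of $w_j$. For small $\eps$ we have $\chi=1$ on $\supp f_j^\eps$. Integration by parts gives
\begin{align*}
\W_\chi(u_1^\eps,\overline{u_2^\eps})&=\int\chi\big(u_1^\eps\Delta\overline{u_2^\eps}-\overline{u_2^\eps}\Delta u_1^\eps\big)\dd x\\
&=\int\big(h_1\overline{f_2^\eps}-f_1^\eps\bar h_2\big)\dd x+\int\big(w_1^\eps\overline{f_2^\eps}-f_1^\eps\overline{w_2^\eps}\big)\dd x.
\end{align*}
Here $f_j^\eps\in\Cc$ and $\widehat{w_j^\eps}\in L^1+L^2$, so Parseval's formula applies to the last integral. Since $\widehat{f_1^\eps}=-p_\rho\widehat{w_1^\eps}$ and $\widehat{f_2^\eps}=-\overline{p_\rho}\,\widehat{w_2^\eps}$, that integral is zero. The functions $w_j$ are smooth near $\supp\nabla\chi$. Letting $\eps\to0$, we obtain $\W_\chi(u_1,\bar u_2)=\br{\bar f_2,h_1}-\br{f_1,\bar h_2}$, as claimed.
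\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:core}]
Put $U=V_1-V_2$. Its Fourier transform is continuous, so it suffices to show that it vanishes away from the origin. Suppose that $\hat U(\kappa)\neq0$ for some $\kappa\neq0$. Choose $Q_0\in SO(d)$ with $Q_0(|\kappa|e_1)=\kappa$. By continuity, there are $\gamma\in\mathbb C$, $\delta_0>0$ and a neighbourhood $\Theta_0$ of $(1,Q_0)$ in $\Theta$ such that
\begin{equation}\label{eq:positive}
\re\big(\gamma\,\hat U(\omega z)\big)\geq1\quad\text{if }\omega\in\Theta_0\text{ and }\big|z-|\kappa|e_1\big|\leq\delta_0.
\end{equation}

\emph{Step 1: choice of frequencies.} For $y\in\R^{d-2}$ with $|y|<t$, let
\[ \zeta(y)=\big(y,(t^2-|y|^2)^{1/2},0\big)\in Z_t. \]
Fix $0<\eps_0\leq1/4$ with $4\eps_0|\kappa|\leq\delta_0$. Let $y_1,\dots,y_N$ be the points of the lattice $2|\kappa|\mathbb Z^{d-2}$ with $|y|\leq\eps_0t$, so that $N$ is comparable to $t^{d-2}$ for large $t$. As $d\geq3$, we may regard $e_1$ as a vector of $\R^{d-2}$, and we put
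\[ \xi_n=\zeta(y_n),\qquad\eta_n=\zeta(y_n+|\kappa|e_1). \]
The gradient of $(t^2-|y|^2)^{1/2}$ has length at most $4\eps_0$ where $|y|\leq2\eps_0t$. Hence, for large $t$,
\begin{equation}\label{eq:diag}
\big|\eta_n-\xi_n-|\kappa|e_1\big|\leq\delta_0,\qquad n=1,\dots,N.
\end{equation}
Moreover $|\eta_l-\xi_n|\geq\big|y_l-y_n+|\kappa|e_1\big|\geq|\kappa|$ for all $l$ and $n$. Counting lattice points gives
\begin{equation}\label{eq:pairs}
\#\{(l,n):|\eta_l-\xi_n|\leq r\}\lesssim Nr^{d-2}\quad\text{for all }r>0,
\end{equation}
with a constant that depends on $\kappa$. For $c,c'\in\mathbb C^N$ set
\[ h_1(c)=\sum_nc_ne^{ix\cdot\omega\xi_n},\qquad h_2(c')=\sum_lc_l'e^{ix\cdot\omega\eta_l}. \]
The form $\br{U,h_1(c)\overline{h_2(c')}}$ is represented by the $N\times N$ matrix $\mathsf M$ with entries $\mathsf M_{ln}=\hat U(\omega(\eta_l-\xi_n))$. By \eqref{eq:positive} and \eqref{eq:diag}, $|\operatorname{tr}\mathsf M|\geq N/|\gamma|$ for $\omega\in\Theta_0$. Therefore
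\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}N^{-1}\,\Av\norm{\mathsf M}_{\mathfrak S_1}>0.
\end{equation}

\emph{Step 2: $\mathsf M$ is negligible.} Apply proposition \ref{prop:cgo} to $V_1$, with the points $\xi_n$ and the plus sign. Apply it to $V_2$, with the points $\eta_l$ and the minus sign. We obtain maps $w_1,w_2$ and subspaces $X_1,X_2$. Since $V_2$ is real, the conjugate of a solution is a solution. By \eqref{eq:ortho} and lemma \ref{lem:wronskian},
\[ \br{U,h_1(c)\overline{h_2(c')}}=\br{V_2,h_1(c)\overline{w_2(c')}}-\overline{\br{V_1,h_2(c')\overline{w_1(c)}}} \]
for $c\in X_1$ and $c'\in X_2$. The right side is defined on all of $\mathbb C^N\times\mathbb C^N$. Up to taking an adjoint, each of its terms is a form \eqref{eq:coupling} composed with one of the negligible maps $w_j$. So the right side is negligible. Its difference from the left side vanishes on $X_1\times X_2$, and thus has rank at most $\codim X_1+\codim X_2$. Hence $\mathsf M$ is negligible.

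\emph{Step 3: the trace norm of $\mathsf M$.} Fix $\eps>0$. Lemma \ref{lem:split}(b), applied to $V_1$ and $V_2$, gives $U=U'+\nu$ with $|\nu|(\Rd)\leq\eps$ and $\widehat{U'}/|k|\in L^2$. Write $\mathsf M=\mathsf M'+\mathsf M''$ accordingly. As in \eqref{eq:tracenu}, $\norm{\mathsf M''}_{\mathfrak S_1}\leq\eps N$. By \eqref{eq:average} and \eqref{eq:pairs},
\[ \Av\norm{\mathsf M'}_{\mathfrak S_2}^2\lesssim N\int|\widehat{U'}(k)|^2|k|^{-2}\dd k, \]
so this average is at most $C_\eps N$.

Let $r=\rk_\eps\mathsf M$. The sum of the $r$ largest singular values is a subadditive function of the matrix. For $\mathsf M$ it is therefore at most $r^{1/2}\norm{\mathsf M'}_{\mathfrak S_2}+\eps N$. The other singular values of $\mathsf M$ do not exceed $\eps$. By the Cauchy--Schwarz inequality and Step 2,
\[ \Av\norm{\mathsf M}_{\mathfrak S_1}\leq2\eps N+\big(\Av\rk_\eps\mathsf M\big)^{1/2}(C_\eps N)^{1/2}=2\eps N+o(N). \]
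Since $\eps$ is arbitrary, this contradicts \eqref{eq:lower}. Thus $V_1=V_2$, which proves Theorems \ref{thm:core} and \ref{thm:inverse}.
\end{proof}

We close with the version for boundary measurements. Let $\Omega$ be a bounded Lipschitz domain containing $\supp V$. Consider the solutions of $Lu=0$ in $\Omega$ that are of class $H^1$ near $\partial\Omega$ and satisfy $\phi u\in\HH$ for all $\phi\in\Cc(\Omega)$. Let $\mathcal C_V(\lambda)$ be the set of their Cauchy data $(u|_{\partial\Omega},\partial_\nu u|_{\partial\Omega})$.

\begin{cor}\label{cor:cauchy}
Let $V_1,V_2$ be admissible potentials supported in $\Omega$, and let $\lambda\in\R$. If $\mathcal C_{V_1}(\lambda)=\mathcal C_{V_2}(\lambda)$, then $V_1=V_2$.
\end{cor}

\begin{proof}
Let $\chi\in\Cc(\Omega)$ be a cut-off for both supports, and let $u_1,u_2$ be as in \eqref{eq:ortho}. There is a solution $\tilde u$ of $L_2\tilde u=0$ in $\Omega$ with the same Cauchy data as $u_1$. Put $v=u_1-\tilde u$. Green's formula for the field $(1-\chi)(u_2\nabla v-v\nabla u_2)$ in $\Omega$ gives $\W_\chi(v,u_2)=0$. Also $\W_\chi(\tilde u,u_2)=0$, by \eqref{eq:green} applied to $\chi_1\tilde u$ and $u_2$, where $\chi_1\in\Cc(\Omega)$ is a cut-off for $\supp\chi$. Hence \eqref{eq:ortho} holds, and Theorem \ref{thm:core} applies.
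\end{proof}

\appendix

\section{An eigenvalue bound}\label{ap:clr}

The following estimate of Cwikel--Lieb--Rozenblum type was used in lemma \ref{lem:count}. The proof is the heat kernel argument of Li and Yau \cite{LY}, preceded by a mollification. Abstract versions can be found in \cite{LS,FLS}.

\begin{lemma}\label{lem:clr}
Let $V$ be admissible. There is $C_0>0$ with the following property. Let $t\geq1$, let $E\subset\Rd$ have finite measure, and let $X$ be a finite-dimensional subspace of $\HH$ such that
\begin{equation}\label{eq:strict}
\norm{u}_{\HH_t}^2<128\,t^2\int_E|u|^2\dd x,\qquad u\in X\setminus\{0\}.
\end{equation}
Then $\dim X\leq C_0t^d|E|$.
\end{lemma}

\begin{proof}
We may assume that $|E|>0$. Put $\ell=q/(q-2)$, so that $2\vartheta\ell=d$, and put $S=C_*^2t^{2\vartheta-2}$. Condition (A2) gives $\norm{u}_{L^q}^2\leq S\norm{u}_{\HH_t}^2$. By \eqref{eq:moll} and the translation invariance of Lebesgue norms,
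\begin{equation}\label{eq:sob}
\norm{u}_{L^q}^2\leq S\,\mathcal Q[u],\qquad\mathcal Q[u]=\int\big(|\nabla u|^2+(V_\eps+m+t^2)|u|^2\big)\dd x,
\end{equation}
for all $\eps>0$ and $u\in\Cc$, and hence for $u\in H^1$.

The unit sphere of $X$ is compact, so the strict inequality \eqref{eq:strict} survives small perturbations. We first perturb a basis of $X$ so that $X\subset\Cc(B)$ for some ball $B$. Then we choose a small $\eps$, and approximate $128\,t^2\one_E$ in $L^\ell(B)$ by a function $\varpi\in C^\infty(\overline B)$ that is positive on $\overline B$. In this way we arrange that
\[ \mathcal Q[u]<\int_B\varpi|u|^2\dd x\quad\text{on }X\setminus\{0\},\qquad I=\int_B\varpi^\ell\dd x\leq2(128\,t^2)^\ell|E|. \]

Let $\mu_j>0$ be the Dirichlet eigenvalues of $(-\Delta+V_\eps+m+t^2)\varphi=\mu\varpi\varphi$ in $B$. Let $\varphi_j$ be real eigenfunctions, orthonormal in $L^2(B,\varpi\dd x)$. By the min-max principle, $\dim X\leq\#\{j:\mu_j<1\}$. For $\tau>0$ the heat kernel
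\[ k_\tau(x,y)=\sum_je^{-\tau\mu_j}\varphi_j(x)\varphi_j(y) \]
is smooth, and it is nonnegative by the parabolic maximum principle. Set
\[ Z(\tau)=\sum_je^{-2\tau\mu_j}=\iint k_\tau(x,y)^2\varpi(x)\varpi(y)\dd x\dd y. \]
By \eqref{eq:sob},
\begin{equation}\label{eq:Zprime}
-Z'(\tau)=2\int\mathcal Q[k_\tau(x,\cdot)]\,\varpi(x)\dd x\geq\frac2S\int\norm{k_\tau(x,\cdot)}_{L^q}^2\,\varpi(x)\dd x.
\end{equation}
Let $G(x)=\int k_\tau(x,y)\varpi(y)^{1/(q-2)}\varpi(y)\dd y$. The semigroup is a contraction on $L^2(B,\varpi\dd x)$, so $\int G^2\varpi\dd x\leq I$. H\"older's inequality, first in $y$ and then in $x$, gives
\begin{align*}
Z(\tau)&\leq\int\norm{k_\tau(x,\cdot)}_{L^q}^{\frac q{q-1}}\,G(x)^{\frac{q-2}{q-1}}\,\varpi(x)\dd x\\
&\leq\Big(\int\norm{k_\tau(x,\cdot)}_{L^q}^2\,\varpi(x)\dd x\Big)^{\frac q{2q-2}}I^{\frac{q-2}{2q-2}}.
\end{align*}
With \eqref{eq:Zprime}, this yields $Z^{1+1/\ell}\leq-\frac S2I^{1/\ell}Z'$. Equivalently, $(Z^{-1/\ell})'\geq2/(\ell SI^{1/\ell})$. Integrating over $(0,1)$ gives $Z(1)\leq(\ell S/2)^\ell I$. Finally,
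\[ \dim X\leq e^2Z(1)\lesssim t^{(2\vartheta-2)\ell}\,t^{2\ell}|E|=t^d|E|.\qedhere \]
\end{proof}

\section{Examples of admissible potentials}\label{ap:examples}

\begin{proof}[Proof of proposition \ref{prop:examples}]
(i) For large $m$, condition \eqref{eq:klmn} shows that $\norm{u}_\HH^2$ dominates $\norm{u}_{L^2}^2$ and is comparable to $\norm{u}_{H^1}^2+\int|u|^2\dd\mu$. Thus (A2) follows from Sobolev's inequality. Suppose that $(u_n)$ is Cauchy for $\norm{\cdot}_\HH$ and tends to zero in $L^2$. Then it tends to zero in $H^1$, so a subsequence tends to zero outside a set of zero capacity, and hence $\mu$-almost everywhere. The limit of $(u_n)$ in $L^2(\mu)$ is therefore zero. This proves (A1).

Sets of zero capacity have Hausdorff dimension at most $d-2$. So $\mu$ may be any nonnegative $L^1$ function, or $\alpha\dd\sigma$ with $0\leq\alpha\in L^1(\Gamma)$. If $W\in W^{-1,d}$, write $W=f_0+\dv f$ with $f_0,f\in L^d$. Splitting $f_0$ and $f$ into bounded parts and parts of small $L^d$ norm, and using Sobolev's inequality, we get
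\[ |\br{W,|u|^2}|\leq\eps\norm{\nabla u}_{L^2}^2+C_\eps\norm{u}_{L^2}^2\quad\text{for every }\eps>0. \]
The same inequality is classical \cite{SV} for signed measures of Kato class, that is, those with
\[ \lim_{r\to0}\,\sup_x\int_{|x-y|<r}|x-y|^{2-d}\dd|W|(y)=0. \]
Sums of such distributions satisfy \eqref{eq:klmn}.

For (ii) and (iii), observe that the form $\norm{\nabla u-Gu}_{L^2}^2$ is closable whenever $G\in L^2_{\rm loc}(\Rd;\Rd)$. Indeed, if $u_n\to0$ in $L^2$, then $\nabla u_n-Gu_n\to0$ in the sense of distributions.

(ii) If $c>-(d-2)^2/4$, Hardy's inequality gives \eqref{eq:klmn}. In the critical case, $\E(u,\bar u)$ is the sum of a nonnegative form that is bounded on $L^2$ and of
\[ \mathfrak h[u]=\int\Big(|\nabla u|^2-\frac{(d-2)^2}{4|x|^2}|u|^2\Big)\dd x=\Big\lVert\nabla u+\frac{d-2}2\frac x{|x|^2}u\Big\rVert_{L^2}^2. \]
This gives (A1). A special case of \cite[Theorem 1.2]{Fra} states that
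\[ \norm{(-\Delta)^{1/4}u}_{L^2}^2\lesssim\mathfrak h[u]^{1/2}\norm{u}_{L^2},\qquad u\in\Cc(\Rd). \]
Sobolev's embedding then gives (A2) with $q=2d/(d-1)$.

(iii) Here $\E(u,\bar u)=\norm{\nabla u-u\nabla h}_{L^2}^2=\norm{e^h\nabla(e^{-h}u)}_{L^2}^2$. The first expression gives (A1). As $h$ is bounded, the second gives (A2) with $q=2d/(d-2)$, by Sobolev's inequality for $e^{-h}u\in H^1$.
\end{proof}

Finally, we check the claims made in the introduction about the family \eqref{eq:old}. Let $d'=d/(d-1)$. The space $W^{1,d'}(\Rd)$ embeds in $L^{d/(d-2)}(\Rd)$, and its traces on $\Gamma$ lie in $L^{(d-1)/(d-2)}(\Gamma)$. By duality, $V^0\in L^{d/2}$ and $\alpha\dd\sigma$ with $\alpha\in L^{d-1}(\Gamma)$ belong to $W^{-1,d}$. For $0\leq s\leq1$ we have
\[ |\br{\chi^2D^sg,\phi}|\leq\norm{g}_{L^\infty}\norm{D^s(\chi^2\phi)}_{L^1}\lesssim\norm{g}_{L^\infty}\norm{\phi}_{W^{1,d'}}. \]
Indeed, on a large ball we use that $D^s$ maps $W^{1,d'}$ to $L^{d'}$. Outside that ball, $D^s(\chi^2\phi)$ vanishes if $s=0$, and it is $O(|x|^{-d-s}\norm{\chi^2\phi}_{L^1})$ if $s>0$. Hence $\chi^2D^sg\in W^{-1,d}$. An integrable positive part of $\alpha$ can be included in $\mu$.

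\end{document}
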